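\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{\mathcal{D}_t}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[]{A pressure identity and global regularity for corotational Oldroyd type models without stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscous corotational Oldroyd models with no diffusion on the stress. We show that the pressure increases along trajectories at the rate $|Du|^2$, up to an error which carries one logarithm less than this term. Using the exponential of the pressure as a weight, we prove global regularity for large data when the relaxation term grows quadratically, or even slightly less. This holds in dimension two, and for creeping flows in dimension three. For the classical model with linear relaxation, we lower the continuation criterion from $\tau\in L^1_tL^\infty_x$ to $\tau\in L^{1/2}_tL^\infty_x$.
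\end{abstract}

\maketitle

\section{Introduction}

Many visco-elastic materials are described by an incompressible viscous fluid coupled to a transported stress. We consider the corotational model
\begin{align}
\label{equ}&\varrho\,(\partial_tu+u\cdot\nabla u)+\nabla p=\nu\Delta u+K\dv\tau,\\
\label{eqtau}&\partial_t\tau+u\cdot\nabla\tau+\beta(|\tau|)\,\tau=\Omega\tau-\tau\Omega+\alpha Du,\\
\label{eqdiv}&\nabla\cdot u=0
\end{align}
in $\R^d$, $d=2,3$. The stress $\tau$ is a symmetric matrix and $|\tau|$ is its Frobenius norm. We write $(\nabla u)_{ij}=\partial_ju_i$, and $Du$, $\Omega$ are the symmetric and skew parts of $\nabla u$. The parameters satisfy $\nu>0$, $K>0$, $\alpha\in\R$. We take $\varrho=1$ for the Navier--Stokes equations and $\varrho=0$ for creeping flows.

The relaxation rate $\beta\ge0$ is always assumed to be nondecreasing, to satisfy $\beta(2r)\le C\beta(r)$ for large $r$, and to be such that $\tau\mapsto\beta(|\tau|)\tau$ is smooth. A constant $\beta$ gives the corotational Oldroyd-B model. The choice $\beta(r)\sim r^{n-1}$ corresponds to a Maxwell material with power law creep, a type of law used in geodynamics \cite{GY}, with $n=3$ as a typical exponent.

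When a diffusion is added to \eqref{eqtau}, there are several large data results in the plane. Constantin and Kliegl \cite{CK} treated the viscous upper convected model; see \cite{WZZ} for creeping flows in domains. Elgindi and Rousset \cite{ER} removed the viscosity, for the model in which the bilinear term $\Omega\tau-\tau\Omega$ is dropped. They noted that their argument allows the dissipation to be shared between the two equations, as long as some of it acts on the stress.

Without stress diffusion and for constant $\beta$, Lions and Masmoudi \cite{LM} constructed global weak solutions. Generalized solutions for nonlinear relaxation laws are obtained in \cite{EHL}. Smooth solutions exist locally, and globally for small data \cite{GS,CM}. In the plane, Chemin and Masmoudi \cite{CM} proved that they persist as long as
\begin{equation}\label{CMcrit}
\int_0^T\|\tau(t)\|_{L^\infty}\,dt<\infty .
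\end{equation}
Lei, Masmoudi and Zhou \cite{LMZ} replaced $L^\infty$ by $BMO$. We refer to \cite{KMT} for creeping flows and to \cite{Peng} for recent criteria on the velocity. Large data regularity has been proved for kinetic and differential models in which the stress is bounded a priori \cite{CoM,LZZ,Mas,Chu}.

The term $\alpha Du$ destroys such a bound. Indeed $\nabla u$ is essentially a singular integral of $\tau$, so the stress solves a transport equation forced by an operator which is unbounded on $L^\infty$ (see \cite{EM} for the consequences). Elgindi and Rousset \cite{ER} singled out this obstruction and pointed out that progress would require some special structure, none being visible. The purpose of this paper is to exhibit such a structure in the corotational case.

\subsection{Main Results}

Fix $\sigma>1+d/2$ and data $(u_0,\tau_0)\in H^\sigma$ with $\nabla\cdot u_0=0$. When $\varrho=0$ we take $d=3$, only $\tau_0$ is prescribed, and $u\in\dot H^1$ is determined by $\tau$. The usual energy method gives a unique maximal solution with $\tau\in\mathcal C([0,T^*),H^\sigma)$ and, if $\varrho=1$, $u\in\mathcal C([0,T^*),H^\sigma)\cap L^2_{loc}([0,T^*),H^{\sigma+1})$.

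\begin{thm}\label{th1}
Assume that
\begin{equation}\label{osgood}
\int_1^\infty\frac{\beta(r)}{r^2}\,dr=\infty .
\end{equation}
If $(d,\varrho)=(2,1)$ or $(d,\varrho)=(3,0)$, then $T^*=\infty$ for all data. If $(d,\varrho)=(3,1)$ and $T^*<\infty$, then $u\notin L^5((0,T^*)\times\R^3)$.
\end{thm}

No smallness is required of the data or of the parameters. Condition \eqref{osgood} holds for all power laws with $n\ge2$, and also for $\beta(r)\sim r/\log r$. The last assertion is the Serrin criterion of the Navier--Stokes equations, with no condition on the stress.

For the classical model we obtain the following.

\begin{thm}\label{th2}
Let $\beta\ge0$ be constant and $\alpha\neq0$. Suppose that $T^*<\infty$, and that $(d,\varrho)=(2,1)$, or $(d,\varrho)=(3,0)$, or $(d,\varrho)=(3,1)$ and $u\in L^5((0,T^*)\times\R^3)$. Then
\begin{equation}\label{crit}
\int_0^{T^*}\|\tau(t)\|_{L^\infty}^{1/2}\,dt=\infty
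\qquad\text{and}\qquad
\limsup_{t\to T^*}\,(T^*-t)^2\|\tau(t)\|_{L^\infty}\ge\frac{c\,\nu^2}{K^2|\alpha|},
\end{equation}
where $c>0$ depends only on the dimension.
\end{thm}

\subsection*{Remark 1.}
The quadratic terms of the system suggest a blow-up rate $(T^*-t)^{-1}$, and \eqref{CMcrit} is critical for this scaling. Theorem \ref{th2} goes beyond it by a full power of $T^*-t$. We do not decide whether $T^*$ can be finite when $\beta$ is constant.

\subsection*{Remark 2.}
The bilinear term helps. If it is dropped, as in the model problem of \cite{ER}, our computation produces $|Du|^2-|\Omega|^2$ instead of $|Du|^2$, and the sign on which the proofs rest is lost.

\bigskip

Section \ref{secideas} explains the mechanism. The pressure identity is proved in Section \ref{secprelim}, and the two theorems are proved in Sections \ref{secth1} and \ref{secth2}.

\section{Main Ideas}\label{secideas}

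Replacing $\tau$ by $K\tau/\nu$, $\alpha$ by $K\alpha/\nu$ and $\beta(r)$ by $\beta(\nu r/K)$, we assume from now on that $K=\nu$. We set $\Dt=\partial_t+u\cdot\nabla$. This section is informal, and we take $\varrho=0$ in it.

Let $A=\|\tau\|_{L^\infty}$ and let $J$ be the logarithm of a H\"older norm of $\tau$, that is, the number of active dyadic scales. Each scale contributes $O(A)$ to $\nabla u$. The standard argument therefore gives $|\nabla u|\lesssim AJ$ and $J'\lesssim AJ$, while the maximum principle gives $\beta(A)\lesssim J$. These inequalities close only if $\beta$ grows essentially exponentially.

The bound $|\nabla u|\lesssim AJ$ is sharp at a given time. We show that the strain cannot keep this size along a trajectory. Consider a stress wave $\hat\tau e^{i\xi\cdot x}$, and put $n=\xi/|\xi|$ and $\Pi=I-n\otimes n$. Through the Stokes equation, it creates the pressure $n\cdot\hat\tau n$ and the velocity gradient $-(\Pi\hat\tau n)\otimes n$. In an ambient linear flow with strain $D$ and rotation $W$, the wave evolves by
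$$
\dot n=Wn-\Pi Dn,\qquad \dot{\hat\tau}=W\hat\tau-\hat\tau W.
$$
The rotation drops out of the pressure:
\begin{equation}\label{wave}
\frac d{dt}(n\cdot\hat\tau n)=2(Wn-\Pi Dn)\cdot\hat\tau n+n\cdot(W\hat\tau-\hat\tau W)n=2D:\big(-(\Pi\hat\tau n)\otimes n\big).
\end{equation}
Thus the pressure at one scale changes by twice the product of the strain at that scale and the strain of all larger scales. The sum of these products over the scales is essentially a square:
$$
\Dt p=|Du|^2+O\big(JA(A+\beta(A))\big),\qquad p=O(JA).
$$
The main term may be of order $J^2$, and all the others are of order $J$. If for instance $\beta(A)\lesssim A$, the strain along any trajectory, averaged over times of order $1/A$, is therefore at most $A\sqrt J$.

This yields $\beta(A)\lesssim\sqrt J$ and suggests $J'\lesssim A\sqrt J$, and these two inequalities close under \eqref{osgood}. The second one does not follow from an estimate along trajectories, because the equation for $\nabla\tau$ is nonlocal. We obtain it by estimating $e^{-p/\mu}\nabla\tau$ in $L^q$. The weight creates a damping $|Du|^2/\mu$ which absorbs the stretching. It does not disturb the singular integrals when $\mu\gg A$, since $\|p\|_{BMO}\lesssim A$.

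Looking for a nonlocal quantity with a better equation is in the spirit of \cite{HKR,ER}. Weights which generate a damping term are used in other contexts in \cite{Ali,BJ}, and the conjugation of singular integrals by exponentials of $BMO$ functions goes back to \cite{CRW}.

\section{Preliminary Tools and Estimates}\label{secprelim}

We fix $q=2d$. Unless stated otherwise, $C$ and the constants implied by $\lesssim$ depend only on $d$. The Leray projector is denoted by $\mathbb P$.

Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$, and let $\Delta_j=S_{j+1}-S_j$ have symbol $\varphi_j$. We use the following classical facts.

\begin{lemm}\label{lemharm}
Let $\mathcal R$ be a multiplier whose symbol is homogeneous of degree zero and smooth away from the origin. Let $\mathcal M=(I-S_0)\mathcal R$ or $\mathcal M=(S_J-S_1)\mathcal R$. With constants depending only on $d$ and $\mathcal R$:
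\begin{enumerate}
\item $\|\mathcal Mf\|_{BMO}\lesssim\|f\|_{L^\infty}$ for $f\in L^2\cap L^\infty$.
\item There is $c_0>0$ such that $\|e^b\mathcal Mf\|_{L^q}\lesssim\|e^bf\|_{L^q}$ for every bounded real function $b$ with $\|b\|_{BMO}\le c_0$.
\item For $f\in BMO$, $x\in\R^d$, $j\ge0$ and $0<\vartheta\le1$,
$$
\int\frac{|f(x-\vartheta2^{-j}z)-S_jf(x)|}{(1+|z|)^{d+1}}\,dz\lesssim(1+|\log\vartheta|)\,\|f\|_{BMO}.
$$
\end{enumerate}
\end{lemm}

\begin{proof}
We refer to \cite[Chapters IV and V]{Stein}. The operators $\mathcal M$ are Calder\'on--Zygmund operators, uniformly in $J$, which gives (1). By the John--Nirenberg inequality, $e^{qb}$ is a Muckenhoupt $A_q$ weight with bounded constant if $c_0$ is small, and (2) is the weighted Calder\'on--Zygmund inequality.

For (3), let $f_r$ be the mean of $f$ on $B(x,r)$. One has $\int(1+|z|)^{-d-1}|f(x-rz)-f_r|\,dz\lesssim\|f\|_{BMO}$, which implies $|S_jf(x)-f_{2^{-j}}|\lesssim\|f\|_{BMO}$. It remains to use $|f_{\vartheta r}-f_r|\lesssim(1+|\log\vartheta|)\|f\|_{BMO}$.
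\end{proof}

We split the velocity into its high frequency Stokes part and a remainder:
$$
u=v+h,\qquad v=\mathcal S\tau,\qquad \mathcal S=(I-S_0)(-\Delta)^{-1}\mathbb P\dv .
$$
The truncated strain and pressure are
$$
D_J=S_JDv,\qquad P_J=(S_J-S_1)\Delta^{-1}\dv\dv\tau .
$$

\begin{prop}[Pressure identity]\label{propid}
Consider a solution of \eqref{equ}--\eqref{eqdiv} and a time at which $\|\tau\|_{L^\infty}\le A$ and $\|\nabla h\|_{L^\infty}\le A$. Set $B=A+\beta(A)$. Then, for every $J\ge2$,
\begin{equation}\label{Pbounds}
\|P_J\|_{L^\infty}\lesssim JA,\qquad \|P_J\|_{BMO}\lesssim A,
\end{equation}
and
\begin{equation}\label{identity}
\big\|\Dt P_J-|D_J|^2\big\|_{L^\infty}\lesssim JAB .
\end{equation}
\end{prop}

\begin{proof}
Write $P_J=\sum_{1\le j<J}p_j$, where
$$
p_j(x)=\int k_j(x-y):\tau(y)\,dy,\qquad \hat k_j=\varphi_j\,n\otimes n,\qquad n=\xi/|\xi| .
$$
The kernels are dilates of a fixed Schwartz function, so that
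\begin{equation}\label{kernel}
|k_j(z)|+|z|\,|\nabla k_j(z)|\lesssim2^{jd}(1+2^j|z|)^{-d-1}.
\end{equation}
Together with Lemma \ref{lemharm} (1), this proves \eqref{Pbounds}.

Let $\psi=\xi\cdot\nabla\chi$, which is supported in an annulus, and let $\Pi=I-n\otimes n$. For $j\ge1$ we define the matrix fields $E_j=\Delta_jDv$ and $\Theta_j$, with
$$
\hat E_j=-\varphi_j\,\mathrm{sym}\big((\Pi\hat\tau n)\otimes n\big),\qquad
\hat\Theta_j=\psi(2^{-j}\xi)\,(n\cdot\hat\tau n)\,n\otimes n .
$$
These fields and $D_1$ are convolutions of $\tau$ with kernels bounded in $L^1$. Since $D_{j+1}=D_j+E_j$,
\begin{equation}\label{blocks}
|E_j|+|\Theta_j|\lesssim A,\qquad |D_j|\lesssim jA .
\end{equation}

We now compute $\Dt p_j$ from \eqref{eqtau}. The term $\alpha Du$ does not contribute, because $\dv\dv Du=0$. The relaxation term contributes $O(A\beta(A))$. As $u$ is divergence free, we get
\begin{equation}\label{dpj}
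\Dt p_j(x)=\int\Big[\big((u(x)-u(y))\cdot\nabla k_j(x-y)\big):\tau(y)+k_j(x-y):(\Omega\tau-\tau\Omega)(y)\Big]dy+O(A\beta(A)).
\end{equation}

Fix $x$ and $j$. Let $L=S_j\nabla v(x)$. This is a trace free matrix, with symmetric part $D=D_j(x)$ and skew part $W$. Put
$$
\rho(y)=u(y)-u(x)-L(y-x).
$$
In \eqref{dpj}, we replace $u(x)-u(y)$ by $L(x-y)$ and $\Omega(y)$ by $W$. The error is at most
\begin{equation}\label{freeze}
CA\int\big(|\nabla k_j(z)|\,|\rho(x-z)|+|k_j(z)|\,|\nabla\rho(x-z)|\big)\,dz .
\end{equation}
We have
$$
|\rho(x-z)|\le|z|\int_0^1|\nabla\rho(x-\vartheta z)|\,d\vartheta,\qquad
|\nabla\rho(y)|\le A+|\nabla v(y)-S_j\nabla v(x)|,
$$
and $\|\nabla v\|_{BMO}\lesssim A$. By \eqref{kernel} and Lemma \ref{lemharm} (3), the quantity \eqref{freeze} is $O(A^2)$, uniformly in $j$ and $x$.

What remains of the integral in \eqref{dpj} is the value at $x$ of a convolution. Since $L$ is trace free, the Fourier transform of $Lz\cdot\nabla k_j(z)$ is $-(L^t\xi)\cdot\nabla_\xi\hat k_j$. Moreover $\varphi_j$ is radial, so that
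$$
-(L^t\xi)\cdot\nabla_\xi n=Wn-\Pi Dn,\qquad
-(L^t\xi)\cdot\nabla_\xi\varphi_j=-(n\cdot Dn)\big(\psi(2^{-j-1}\xi)-\psi(2^{-j}\xi)\big).
$$
The Fourier transform of this convolution is therefore
$$
\varphi_j\Big[2(Wn-\Pi Dn)\cdot\hat\tau n+n\cdot(W\hat\tau-\hat\tau W)n\Big]-D:(\hat\Theta_{j+1}-\hat\Theta_j).
$$
We have $n\cdot(W\hat\tau-\hat\tau W)n=-2Wn\cdot\hat\tau n$. Hence the first term equals $2D:\hat E_j$, as in \eqref{wave}. We have proved that, at every point,
\begin{equation}\label{onescale}
\Dt p_j=2D_j:E_j-D_j:(\Theta_{j+1}-\Theta_j)+O(AB).
\end{equation}

Finally we sum over $1\le j<J$, using
\begin{align*}
\sum2D_j:E_j&=|D_J|^2-|D_1|^2-\sum|E_j|^2,\\
\sum D_j:(\Theta_{j+1}-\Theta_j)&=D_J:\Theta_J-D_1:\Theta_1-\sum E_j:\Theta_{j+1}.
\end{align*}
By \eqref{blocks}, everything on the right except $|D_J|^2$ is $O(JA^2)$. This gives \eqref{identity}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{secth1}

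In this section and the next one, we assume that $T=T^*$ is finite. When $(d,\varrho)=(3,1)$ we also assume that $u\in L^5((0,T)\times\R^3)$. Condition \eqref{osgood} is used only in the last step. Since $(\Omega\tau-\tau\Omega):\tau=0$, we have along trajectories
\begin{equation}\label{modulus}
\big|\Dt|\tau|+\beta(|\tau|)|\tau|\big|\le|\alpha|\,|Du| .
\end{equation}

\subsection{Step 1: $L^r$ estimates and the remainder $h$}

The $L^r$ bounds below are of the same type as those of \cite{LM}.

\begin{lemm}\label{lem1}
There is $M$ such that, for $0\le s<t<T$,
$$
\|\tau(t)\|_{L^q}+\|\nabla h(t)\|_{L^\infty}\le M,\qquad \int_s^t\|\nabla^2h\|_{L^q}\le M(1+t-s).
$$
\end{lemm}

\begin{proof}
In this proof the constants may depend on the parameters, the solution, $T$ and the exponents. From \eqref{modulus},
\begin{equation}\label{tauLr}
\|\tau(t)\|_{L^r}\le\|\tau(s)\|_{L^r}+|\alpha|\int_s^t\|\nabla u\|_{L^r},\qquad 2\le r<\infty .
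\end{equation}
If $\varrho=0$, then $\|\nabla u\|_{L^q}\lesssim\|\tau\|_{L^q}$ and $h=S_0u$. The result follows from the Gronwall and Bernstein inequalities.

Let $\varrho=1$. The energy inequality
$$
\frac d{dt}\big(\|u\|_{L^2}^2+\|\tau\|_{L^2}^2\big)+2\nu\|\nabla u\|_{L^2}^2\le C\|\nabla u\|_{L^2}\|\tau\|_{L^2}
$$
gives $u\in L^\infty_TL^2\cap L^2_TH^1$. In dimension two this implies $u\in L^4_{t,x}$. Thus $u\in L^{d+2}((0,T)\times\R^d)$ in all cases.

Let $d+2\le r<\infty$ and $\frac1m=\frac1r+\frac1{d+2}$, so that $m\ge2$. The kernel of $e^{\nu t\Delta}\mathbb P\dv$ is bounded by $C(|x|+\sqrt t)^{-d-1}$. By the weak Young inequality, the corresponding Duhamel operator maps $L^m_{t,x}$ to $L^r_{t,x}$. By maximal regularity, its gradient is bounded on $L^m_{t,x}$. Taking space-time norms on $(T_0,T')\times\R^d$ with $T_0<T'<T$, we find
\begin{align*}
\|u\|_{L^r}+\|\nabla u\|_{L^m}&\le C(T_0)+C\|\tau\|_{L^m}+C\|u\|_{L^{d+2}}\|u\|_{L^r},\\
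\|\tau\|_{L^m}&\le C(T_0)+|\alpha|(T-T_0)\|\nabla u\|_{L^m},
\end{align*}
with $C$ independent of $T_0$ and $T'$. For $T_0$ close to $T$, the terms on the right can be absorbed. Letting $T'\to T$, we obtain $u\in L^r((0,T)\times\R^d)$, and this holds for all $r\in[2,\infty)$ by interpolation.

Maximal regularity and \eqref{tauLr} now give
$$
\|\tau(t)\|_{L^r}^r\le C+C\int_0^t\|\nabla u\|_{L^r}^r\le C+C\int_0^t\|\tau\|_{L^r}^r .
$$
Hence $\tau\in L^\infty_TL^r$ and $\nabla u\in L^r_{t,x}$ for all $r\in[2,\infty)$.

The remainder solves
$$
\partial_th-\nu\Delta h=\nu S_0\mathbb P\dv\tau-\mathbb P(u\cdot\nabla u)-\mathcal S\Big(-\sum_k\partial_k(u_k\tau)-\beta(|\tau|)\tau+\Omega\tau-\tau\Omega+\alpha Du\Big).
$$
The operators $\mathcal S$ and $\mathcal S\partial_k$ are bounded on $L^r$, and $\beta$ grows at most polynomially. So the right-hand side belongs to $L^r_{t,x}$ for all $r\in[2,\infty)$. The Duhamel part of $h$ then has a bounded gradient (take $r>d+2$) and second derivatives in $L^q_{t,x}$. For the free part we use $\nabla h(0)\in L^q\cap L^\infty$ and $\|\nabla^2e^{\nu t\Delta}h(0)\|_{L^q}\le Ct^{-1/2}$.
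\end{proof}

We enlarge $M$ so that $M\ge2+|\alpha|+\beta(0)+2\|\tau_0\|_{L^\infty}$, and we define
$$
X(t)=\max\Big(e^{M^2},\ \sup_{[0,t]}\|\nabla\tau\|_{L^q}\Big),\qquad
\ell(t)=\sqrt{\log X(t)},\qquad
A(s,t)=\max\Big(M,\ \sup_{[s,t]}\|\tau\|_{L^\infty}\Big).
$$
The function $\ell$ is continuous and nondecreasing, and $\ell\ge M$. Since $q=2d$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
A(s,t)\lesssim MX(t)^{1/2}.
\end{equation}

\subsection{Step 2: $H^\sigma$ estimates}

\begin{lemm}\label{lem2}
We have $\ell(t)\to\infty$ as $t\to T$.
\end{lemm}

\begin{proof}
Otherwise $\tau$ and $\nabla v$ are bounded in $W^{1,q}\subset L^\infty$ on $[0,T)$, and $\nabla u$ is bounded by Lemma \ref{lem1}. The standard commutator and product estimates bound the commutator of $(1-\Delta)^{\sigma/2}$ with $u\cdot\nabla$, applied to $\tau$, and the $H^\sigma$ norm of $\Omega\tau-\tau\Omega$ by
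$$
C\big(\|\nabla u\|_{L^\infty}\|\tau\|_{H^\sigma}+\|\tau\|_{L^\infty}\|\nabla u\|_{H^\sigma}\big).
$$
The Moser estimate gives $\|\beta(|\tau|)\tau\|_{H^\sigma}\le C\|\tau\|_{H^\sigma}$. With constants depending on the solution, we get for $\varrho=1$
$$
\frac d{dt}\big(\|u\|_{H^\sigma}^2+\|\tau\|_{H^\sigma}^2\big)+2\nu\|\nabla u\|_{H^\sigma}^2\le C\big(\|u\|_{H^\sigma}^2+\|\tau\|_{H^\sigma}^2\big)+C\|\nabla u\|_{H^\sigma}\|\tau\|_{H^\sigma}.
$$
For $\varrho=0$ we estimate $\tau$ alone and use $\|\nabla u\|_{H^\sigma}\le C\|\tau\|_{H^\sigma}$. In both cases the $H^\sigma$ norm stays bounded, which contradicts the maximality of $T$.
\end{proof}

\subsection{Step 3: the strain along trajectories and the weighted gradient estimate}

\begin{lemm}\label{lem3}
Let $0\le s<t<T$, $\theta=t-s$, $A=A(s,t)$ and $B=A+\beta(A)$. Along every trajectory $x(\cdot)$ of $u$,
\begin{equation}\label{strain}
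\int_s^t|Du(t',x(t'))|\,dt'\le C\,\ell(t)\sqrt{A\theta(1+B\theta)} .
\end{equation}
Moreover,
\begin{equation}\label{ell}
\ell(t)\le\ell(s)+C\big(1+\theta\sqrt{AB}\big).
\end{equation}
\end{lemm}

\begin{proof}
Take $J=\lceil4\ell(t)^2\rceil$. On $[s,t]$, the Bernstein inequality gives
$$
\|Dv-D_J\|_{L^\infty}\lesssim2^{-J/2}\|\nabla\tau\|_{L^q}\le2^{-J/2}X(t)\le1 .
$$
Since $|\nabla h|\le M\le A$, we deduce
\begin{equation}\label{DuDJ}
|Du|\le|D_J|+CA .
\end{equation}
Integrating \eqref{identity} along the trajectory and using \eqref{Pbounds}, we obtain
$$
\int_s^t|D_J(t',x(t'))|^2\,dt'\lesssim JA(1+B\theta).
$$
Then \eqref{strain} follows from \eqref{DuDJ}, the Cauchy--Schwarz inequality and $A\le B$.

We turn to \eqref{ell}. Differentiating \eqref{eqtau} gives
$$
\Dt\partial_k\tau+\partial_k\big(\beta(|\tau|)\tau\big)=-\partial_ku\cdot\nabla\tau+[\Omega,\partial_k\tau]+[\partial_k\Omega,\tau]+\alpha\,\partial_kDu .
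$$
We take the scalar product with $\partial_k\tau$ and sum over $k$. The relaxation term is nonnegative, since $\beta$ is nonnegative and nondecreasing. The term $[\Omega,\partial_k\tau]$ drops out. The first term on the right involves only $Du$, because $\partial_k\tau:\partial_l\tau$ is symmetric in $(k,l)$. Thus $g=|\nabla\tau|$ satisfies
$$
\Dt g\le|Du|\,g+CA|\nabla^2u| .
$$
We introduce
$$
w=e^{-P_J/\mu},\qquad \mu=C_0\sqrt{JAB}\ge C_0A .
$$
By \eqref{Pbounds}, we can fix $C_0=C_0(d)\ge1$ so that $\|P_J/\mu\|_{BMO}\le c_0$ on $[s,t]$, and we have $|\log w|\lesssim\sqrt J$. From \eqref{identity} and \eqref{DuDJ},
$$
\Dt(wg)\le\Big(|D_J|-\frac{|D_J|^2}\mu+CA+\frac{CJAB}\mu\Big)wg+CAw|\nabla^2u|\le C\mu\,wg+CAw|\nabla^2u| .
$$
Lemma \ref{lemharm} (2) gives $\|w\nabla^2v\|_{L^q}\lesssim\|wg\|_{L^q}$. As the flow preserves the measure,
$$
\frac d{dt'}\|wg\|_{L^q}\le C\mu\|wg\|_{L^q}+CAe^{C\sqrt J}\|\nabla^2h\|_{L^q}\qquad\text{on }[s,t].
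$$
We apply the Gronwall inequality and remove the weight. Using Lemma \ref{lem1}, \eqref{GN} and $1+\theta\le e^{\mu\theta}$, we find
$$
X(t)\le e^Y\big(X(s)+CM^2X(t)^{1/2}\big),\qquad Y=C\ell(t)\big(1+\theta\sqrt{AB}\big).
$$
By Young's inequality, $X(t)\le CM^4e^{2Y}X(s)$. Since $\log(CM^4)\lesssim M\le\ell(t)$, this means
$$
\ell(t)^2-\ell(s)^2\le C\ell(t)\big(1+\theta\sqrt{AB}\big).
$$
Dividing by $\ell(t)+\ell(s)$ gives \eqref{ell}.
\end{proof}

\begin{rema}
For creeping flows with $\alpha=0$, the norms $\|\tau\|_{L^r}$ do not increase and $M$ can be chosen independently of time. Then \eqref{ell} gives $\|\nabla\tau(t)\|_{L^q}\le e^{C(1+t)^2}$, with $C$ depending on the data and on $\beta$. The standard logarithmic argument gives a double exponential. For the two-dimensional Euler equation in a disk, the double exponential is attained \cite{KS}.
\end{rema}

\subsection{Step 4: $L^\infty$ estimate of the stress}

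In the rest of this section, constants may also depend on $\alpha$ and $\beta$. We write $A(t)=A(0,t)$. By Lemma \ref{lem2} and \eqref{ell} with $s=0$, we have $A(t)\to\infty$ as $t\to T$.

\begin{lemm}\label{lem4}
For $t$ close to $T$, the numbers $A=A(t)$ and $b=\beta(A)$ satisfy
$$
b\min(A,b)\le C\ell(t)^2 .
$$
\end{lemm}

\begin{proof}
We may assume that $b>0$, that $A>M$, and that $A$ is so large that $b\le C\beta(A/2)$. There is a trajectory on which $|\tau|=A$ at some time $t_1\le t$. Since $\|\tau_0\|_{L^\infty}<A/2$, there is a last time $s<t_1$ at which $|\tau|=A/2$ on this trajectory. Let $\theta=t_1-s$. Integrating \eqref{modulus} and using \eqref{strain}, we get
$$
A(1+b\theta)\le C\ell(t)\sqrt{A\theta(1+b\theta+A\theta)} .
$$
We square, divide by $A^2(1+b\theta)^2$, and use $\theta/(1+b\theta)\le1/b$. This gives
$$
1\le C\ell(t)^2\Big(\frac1{Ab}+\frac1{b^2}\Big),
$$
which is the claim.
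\end{proof}

\subsection{Step 5: conclusion}

For large $m$, choose $t_m$ with $\ell(t_m)=2^m$. The sequence $t_m$ increases to $T$. Put $A_m=A(t_m)$ and $b_m=\beta(A_m)$. By Lemma \ref{lem4}, one of the following holds:
\begin{equation}\label{cases}
b_m\le A_m\ \text{ and }\ b_m\le C2^m,\qquad\text{or}\qquad A_m^2\le A_mb_m\le C4^m .
\end{equation}
In both cases $A_m(A_m+b_m)\le C(A_m+2^m)^2$. For large $m$, the estimate \eqref{ell} on $[t_{m-1},t_m]$ therefore yields
$$
2^m\le C(t_m-t_{m-1})(A_m+2^m).
$$
Since $T$ is finite, it follows that $\sum_m2^m/A_m<\infty$. In particular, the second case in \eqref{cases} cannot occur for $m\ge m_0$ if $m_0$ is large. As $A_m\to\infty$ and $\beta$ is nondecreasing,
$$
\int_{A_{m_0}}^\infty\frac{\beta(r)}{r^2}\,dr\le\sum_{m\ge m_0}\frac{b_{m+1}}{A_m}\le C\sum_{m\ge m_0}\frac{2^m}{A_m}<\infty .
$$
This contradicts \eqref{osgood} and proves Theorem \ref{th1}.\qed

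\section{Proof of Theorem \ref{th2}}\label{secth2}

Now $\beta$ is constant. Lemmas \ref{lem1}, \ref{lem2} and \ref{lem3} apply, and $B\le2A$ because $\beta\le M$. Constants again depend only on $d$.

\subsection{Step 1: the stress varies slowly on the time scale $1/\ell$}

\begin{lemm}\label{lem5}
There is $c_1\in(0,1)$ such that, if $\theta=t-s\le1/M$ and $|\alpha|\theta\,\ell(t)\le c_1$, then
$$
\ell(t)-\ell(s)\le C\Big(1+\theta\min_{[s,t]}\|\tau\|_{L^\infty}\Big).
$$
\end{lemm}

\begin{proof}
Let $A=A(s,t)$ and $a=\min_{[s,t]}\|\tau\|_{L^\infty}$. We integrate \eqref{modulus} forward and backward from a time at which this minimum is attained. Since $\beta\theta\le1$, the estimate \eqref{strain} gives
$$
A\le M+ea+C|\alpha|\ell(t)\big(\sqrt{A\theta}+A\theta\big).
$$
Multiplying by $\theta$, we obtain
$$
A\theta\le1+ea\theta+Cc_1\big(\sqrt{A\theta}+A\theta\big).
$$
For $c_1$ small this implies $A\theta\lesssim1+a\theta$, and we conclude with \eqref{ell}.
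\end{proof}

\subsection{Step 2: the integral criterion}

Fix $t_0<T$ with $T-t_0\le1/M$. Since $\ell$ is continuous and tends to infinity, we can define $t_k\in(t_{k-1},T)$ inductively by
\begin{equation}\label{steps}
|\alpha|\,\theta_k\,\ell_k=c_1,\qquad \theta_k=t_k-t_{k-1},\quad \ell_k=\ell(t_k).
\end{equation}
We have $\sum\theta_k\le T$. Hence $\ell_k\to\infty$ and $t_k\to T$. Let $a_k=\min_{[t_{k-1},t_k]}\|\tau\|_{L^\infty}$. By Lemma \ref{lem5} and \eqref{steps},
\begin{equation}\label{rec}
\ell_k-\ell_{k-1}\le C|\alpha|\theta_k\ell_k+C\theta_ka_k .
\end{equation}
Dividing by $\ell_k$ and using \eqref{steps} once more, we get
$$
1-\frac{\ell_{k-1}}{\ell_k}\le C|\alpha|\big(\theta_k+\theta_k^2a_k\big).
$$
The left-hand side is not summable, because $\prod_k\ell_{k-1}/\ell_k=0$. Therefore $\sum\theta_k^2a_k=\infty$, and a fortiori
$$
\int_{t_0}^T\|\tau\|_{L^\infty}^{1/2}\,dt\ge\sum_k\theta_ka_k^{1/2}=\infty .
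$$

\subsection{Step 3: the rate}

Suppose that $\|\tau(t)\|_{L^\infty}\le\eta(T-t)^{-2}$ near $T$. Choose $t_0$ so that this holds on $[t_0,T)$ and $C|\alpha|(T-t_0)\le1/2$, with the constant of \eqref{rec}. Summing \eqref{rec} gives
$$
\ell_k\le2\ell_0+2C\sum_{j=1}^k\theta_ja_j .
$$
The terms with $j<k$ add up to at most $\int_{t_0}^{t_{k-1}}\eta(T-t)^{-2}dt\le\eta/(T-t_{k-1})$. The last term obeys the same bound, since $\theta_k\le T-t_{k-1}$ and $a_k\le\|\tau(t_{k-1})\|_{L^\infty}$. Consequently
$$
\frac{c_1}{|\alpha|}=\theta_k\ell_k\le2\theta_k\ell_0+4C\eta .
$$
Letting $k\to\infty$, we find $\eta\ge c/|\alpha|$. Undoing the normalization $K=\nu$ gives the second statement in \eqref{crit}.\qed

\end{document}
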